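# Exact inference from the infinitely iterated bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what happens when bootstrap calibration of a test or confidence set is repeated indefinitely. Suppose that resampling respects the null hypothesis and draws the nuisance parameter from a posterior distribution. Then, in an arbitrary model and at fixed sample size, the Kullback–Leibler divergences from uniformity of all the successive p-values add up to no more than the mutual information between the test statistic and a sufficient statistic, both sides being averaged over the prior. When that information is finite the iterates therefore become exact. The iterated Bayesian bootstrap converges to the permutation test for every dataset. For Efron's bootstrap, iteration removes asymptotic size distortion, uniformly over populations, in problems such as pre-testing and weak instruments where the bootstrap distribution itself is inconsistent.

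**Keywords:** Bayesian bootstrap; Calibration; Conditional inference; Double bootstrap; Mutual information; Permutation test; Prepivoting; Weak instruments.

## 1. Introduction

The idea of using the bootstrap to calibrate itself is four decades old. It was developed by Hall (1986), Beran (1987, 1988), Loh (1987) and Hall & Martin (1988). The operation can be repeated, and in regular problems each repetition divides the error of a test or confidence interval by a power of the sample size, $n$. Much later work has addressed its cost. White (2000), Davidson & MacKinnon (2007) and Giacomini et al. (2013) proposed short cuts that avoid nested simulation. Chang & Hall (2015) found that one second-level resample is enough for bias correction, but that the corresponding method for intervals loses the gain in coverage accuracy. Other economical schemes are due to Davidson & Trokić (2020) and He et al. (2026).

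These results fix the number of iterations, let $n$ diverge, and start from a consistent bootstrap. They leave three basic questions open.

1. With $n$ fixed, does each iteration help, and does the error vanish in the limit?
2. If it vanishes, which exact procedure is reached?
3. Can iteration repair a bootstrap that is inconsistent because a nuisance parameter cannot be estimated precisely enough?

We answer question 1 positively, in arbitrary models, when resampling is from a posterior predictive distribution under the null hypothesis. A counterexample shows that no such general result holds for resampling at the maximum likelihood estimate. For question 2 we show that, in discrete complete models and in the nonparametric problem of testing exchangeability, the limit is the classical conditional test. For question 3 we give a positive answer for Efron's bootstrap, applied to a null hypothesis that is a moment condition.

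Unlimited iteration has been analysed before in the context of bias correction, where the recursion is linear; see Chan & Lee (2001), Jiao & Han (2020) and Schäfer (2024). Dhaene & Weidner (2023) iterate a linear correction with a posterior predictive kernel, and Beyhum et al. (2026) study a related infinite-order correction. For tests the recursion is nonlinear. Davidson (2017) proposed its convergence as a criterion of bootstrap validity and investigated it numerically in a discretised model, but we know of no general convergence theorem. Posterior predictive p-values go back to Rubin (1984) and Meng (1994), and single adjustments of them were studied by Robins et al. (2000) and Hjort et al. (2006). Romano (1989) and DiCiccio & Young (2008) showed that bootstrap tests approximate permutation and conditional tests as $n\to\infty$. Cavaliere et al. (2024) used prepivoting to repair an invalid bootstrap when the limiting law of its p-value can be estimated consistently, which we do not assume.

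No Edgeworth expansions are used below. The arguments rest on two quantities that calibration cannot increase: a mutual information and a squared distance. The first argument is related to the decrease of entropy under marginal transformations in projection pursuit (Huber, 1985; Friedman, 1987). The second interprets calibration as alternating projection. To treat the ordinary bootstrap we localise both with a wide normal prior, in the spirit of Blyth (1951), and absorb the resulting error by an interpolation inequality.

## 2. Model and methodology for fixed sample size

### 2.1 Model

Let the null hypothesis specify the distribution of the data $\mathcal X$ up to a parameter $\theta\in\Theta$, of any dimension. All spaces are standard Borel. Let $T$ be a real test statistic, possibly involving auxiliary randomisation, with a continuous distribution $H_0(\cdot\mid\theta)$. We use one symbol for a distribution and its distribution function.

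Let $Y$, with distribution $P_\theta$, be sufficient under the null hypothesis. Thus the conditional distribution $A_0(\cdot\mid y)$ of $T$ given $Y=y$ is free of $\theta$. Writing KL for Kullback–Leibler divergence, the mutual information between $T$ and $Y$ is
$$
I(\theta)=\int \mathrm{KL}\{A_0(\cdot\mid y),H_0(\cdot\mid\theta)\}\,P_\theta(dy).
$$

Every model can be put into this form with $I$ bounded. Given a statistic $t(\mathcal X)$ with values in $[0,1]$, such as a nominal p-value, take $Y=\mathcal X$ and $T=t(\mathcal X)+\sigma Z$. Here $Z$ is an independent standard normal variable and $\sigma>0$ is as small as desired. The capacity bound for a Gaussian channel gives
$$
I(\theta)\le\tfrac12\log\{1+1/(4\sigma^2)\}.\tag{1}
$$

### 2.2 Bootstrap algorithms

Put $U_0=T$ and, for $k\ge0$,
$$
H_k(u\mid\theta)=\mathrm{pr}_\theta(U_k\le u),\qquad U_{k+1}=\widehat H_k(U_k\mid Y),\tag{2}
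$$
where $\widehat H_k(\cdot\mid Y)$ is the distribution of the version of $U_k$ computed from a resample. Then $U_1$ is the bootstrap p-value, $U_2$ is the double-bootstrap p-value, and so on. Throughout we take the number of simulations to be infinite. The *plug-in* and *predictive* bootstraps use, respectively,
$$
\widehat H_k(u\mid y)=H_k\{u\mid\hat\theta(y)\},\qquad
\widehat H_k(u\mid y)=\int H_k(u\mid\theta)\,\pi(d\theta\mid y).\tag{3}
$$
Here $\hat\theta$ is an estimator, and $\pi(\cdot\mid y)$ is the posterior for a proper prior $\pi$ on $\Theta$.

There is also a predictive scheme that requires no choice of prior. Let the null hypothesis be that $\mathcal X=(X_1,\dots,X_n)$ is exchangeable, as in two-sample, change-point and independence testing. The *Bayesian bootstrap* of Rubin (1981) gives the observations $\mathrm{Dirichlet}(1,\dots,1)$ weights. We obtain a resample by drawing $n$ values independently from this weighted distribution. Take any statistic $t(\mathcal X)$, and break ties at random by ordering the pairs $\{t(\mathcal X),V\}$ lexicographically. The variable $V$ is uniform on $[0,1]$ and is drawn afresh for each resample. The iterates are again defined by $U_{k+1}=\mathrm{pr}(U_k^*\le U_k\mid\mathcal X,V)$.

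Let $\Lambda$ be the uniform distribution on $[0,1]$. For $k\ge1$ we measure error by
$$
e_k(\theta)=\sup_{0\le\alpha\le1}|H_k(\alpha\mid\theta)-\alpha|,\quad
\omega_k(\theta)=\int_0^1\{H_k(\alpha\mid\theta)-\alpha\}^2d\alpha,\quad
\kappa_k(\theta)=\mathrm{KL}\{H_k(\cdot\mid\theta),\Lambda\}.
$$
Monotonicity of $H_k$ and Pinsker's inequality give
$$
e_k^3/3\le\omega_k\le e_k^2\le\kappa_k/2.\tag{4}
$$
Confidence sets are obtained by applying (2) at each hypothesised value of the parameter of interest. Their coverage error is at most $e_k$ in the one-sided case and $2e_k$ in the two-sided case.

### 2.3 Main conclusions in section 5.1

Theorem 1 shows that, for the predictive bootstrap, the prior mean of $\kappa_1+\kappa_2+\cdots$ is at most the prior mean of $I$. Dependence between the statistic and the fitted model thus bounds the combined error of all the iterates. Moreover, no iteration increases the prior mean of $\omega_k$. In this sense the double bootstrap is at least as accurate as the single bootstrap at every sample size. Theorem 2 shows that the iterated Bayesian bootstrap converges geometrically to the permutation test.

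## 3. Model and methodology for irregular problems

### 3.1 Model

Let $X_1,\dots,X_n$ be independent vectors in $\mathbb R^q\times\mathbb R^d$ with distribution $P$, mean $\mu=(\mu_1,\mu_2)$ and covariance matrix $\Sigma$. The null hypothesis is $\mu_1=0$. Fix $c_0\ge1$. Let $\mathcal P$ be the class of null distributions for which $E\|X_1-\mu\|^3\le c_0$ and the eigenvalues of $\Sigma$ lie in $[c_0^{-1},c_0]$. The nuisance parameter $\mu_2$ is unrestricted.

The statistic is $T=t(n^{1/2}\bar X,S)$, where $\bar X=(\bar X_1,\bar X_2)$ and $S$ are the mean and covariance matrix of the empirical distribution. The measurable function $t$ need not be smooth. The null distribution of $T$ may depend to first order on $\theta=n^{1/2}\mu_2$, which cannot be estimated consistently.

Put $Y(x)=x_2-\Sigma_{21}\Sigma_{11}^{-1}x_1$. As in Andrews & Guggenberger (2010), we work with drifting sequences of parameters.

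**Condition 1.** There is a constant $J$ such that the following holds for each $\Sigma$ as above. Every sequence $\theta_n\in\mathbb R^d$ has a subsequence, and an associated measurable function $t_\infty$, for which:

(i) for Lebesgue-almost every $x$, $t\{x_n+(0,\theta_n),S_n\}\to t_\infty(x)$ along the subsequence whenever $x_n\to x$ and $S_n\to\Sigma$;

(ii) for every $\theta$, if $\xi\sim N\{(0,\theta),\Sigma\}$ then $t_\infty(\xi)$ has a continuous distribution, and its mutual information with $Y(\xi)$ is at most $J$.

### 3.2 Bootstrap algorithm

Estimate $\mu_2$ under the null hypothesis by $\hat\mu_2=\bar X_2-S_{21}S_{11}^{-1}\bar X_1$, using the Moore–Penrose inverse if necessary. Draw $\mathcal X^*$ by sampling $n$ times, with replacement, from the recentred data $X_i-\bar X+(0,\hat\mu_2)$. Put
$$
U_{n0}=T,\qquad U_{n,k+1}(\mathcal X)=\mathrm{pr}\{U_{nk}(\mathcal X^*)\le U_{nk}(\mathcal X)\mid\mathcal X\}.
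$$
This is the conventional iterated bootstrap, with the null hypothesis imposed at each level. Its error is
$$
e_{nk}(P)=\sup_{0\le\alpha\le1}|\mathrm{pr}_P(U_{nk}\le\alpha)-\alpha|.
$$

### 3.3 Main conclusions in section 5.2

In this model the bootstrap distribution of $T$ can have a random limit. Theorem 4 shows that iteration nevertheless restores validity, uniformly over $\mathcal P$. When $d=1$ the worst asymptotic error of the $k$th iterate tends to zero as $k\to\infty$. For general $d$ the same holds if the number of iterations is chosen at random from $1,\dots,k$. Both statements follow from Theorem 3, a finite-sample result for the plug-in bootstrap in the normal model.

## 4. Examples

### 4.1 Fixed sample size

Let $X_1$ and $X_2$ be independent binomial variables, with sizes $n_1$ and $n_2$ and a common success probability $\theta$ under the null hypothesis. Take $Y=X_1+X_2$, $T=X_1+V$ and a uniform prior. Then $I\le\log(n_1+n_2+1)$ and $Y$ is complete. By Theorem 1(d), the iterates converge to the p-value of the randomised version of Fisher's exact test.

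In the Behrens–Fisher problem no useful conditional test is available. Apply (1) to Welch's p-value, with any prior having a positive density. By Theorem 1(c), the level error tends to zero uniformly on compact sets of means and variances, with both sample sizes fixed.

### 4.2 Irregular problems

Take $q=d=1$, and note that $\xi_1$ is independent of $Y=Y(\xi)$. Suppose that $t(\xi,\Sigma)=F(\xi_1,Y)$, where $F(\cdot,y)$ consists of at most $r$ smooth, strictly monotone pieces. The normal law maximises entropy for a given second moment. Combining this with the change-of-variables formula for entropy gives
$$
I(\theta)\le\tfrac12\log\{E(F^2)/\Sigma_{11}\}+\log r-E\log|\partial F/\partial\xi_1|.\tag{5}
$$

*Pre-testing.* Suppose that the estimator of $\mu_1$ uses the restriction $\mu_2=0$ whenever a preliminary test accepts it; compare Leeb & Pötscher (2005). This gives
$$
t(x,S)=x_1-(S_{12}/S_{22})\,x_2\,1(|x_2|\le zS_{22}^{1/2}),
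$$
with $z$ fixed. Here $F-\xi_1$ is bounded and $r=3$. The slopes are $1$ and $1-\Sigma_{12}^2/(\Sigma_{11}\Sigma_{22})$, so (5) is bounded uniformly.

*Weak instruments.* To test that a ratio of means $E(a)/E(b)$ equals $\beta$, take $X=(a-\beta b,b)$. This includes the instrumental-variables estimator with one instrument. The absolute Wald ratio is
$$
t(x,S)=|x_1x_2|\,(S_{11}x_2^2-2S_{12}x_1x_2+S_{22}x_1^2)^{-1/2}.
$$
Rescale so that $\xi_1$ and $Y$ have unit variances and $\xi_2=Y+\lambda\xi_1$, where $\lambda$ is bounded. Then
$$
F=\frac{|\xi_1(Y+\lambda\xi_1)|}{(\xi_1^2+Y^2)^{1/2}}\le C|\xi_1|,\qquad
\Big|\frac{\partial F}{\partial\xi_1}\Big|=\frac{|Y^3+2\lambda\xi_1Y^2+\lambda\xi_1^3|}{(\xi_1^2+Y^2)^{3/2}},
$$
and $r\le6$. The cubic in $Y$ has complex roots $z_i$ with $|z_i|\le C|\xi_1|$. Hence
$$
-\log|\partial F/\partial\xi_1|\le\sum_{i=1}^3\log\Big(1+\frac{C|\xi_1|}{|Y-z_i|}\Big)\le C\sum_{i=1}^3\frac{|\xi_1|^{1/2}}{|Y-z_i|^{1/2}}.
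$$
The right-hand side has bounded mean, since $Y$ has a bounded density and is independent of $\xi_1$. So (5) is again bounded.

Condition 1 holds in both examples. If $\theta_n$ has a finite limit then $t_\infty$ is a translate of $t(\cdot,\Sigma)$. If $|\theta_n|\to\infty$ then $t_\infty(x)$ is $x_1$ or $|x_1|/\Sigma_{11}^{1/2}$, respectively, and the information is zero.

### 4.3 Two counterexamples

The plug-in bootstrap need not become exact. Let $Y\in\{1,2,3\}$ have one of the distributions $(\frac23,\frac13,0)$, $(0,\frac13,\frac23)$ and $(\frac12,0,\frac12)$. Let $T$ have conditional density $\frac12+u$ on $[0,1]$ when $Y\ne2$, and $2-2u$ when $Y=2$. Maximum likelihood always selects one of the first two distributions, under which $T$ is uniform. Hence $U_k=T$ for all $k$, although $T$ is not uniform under the third.

Nor can we dispense with imposing the null hypothesis. Let $X\sim N(\mu,1)$, use the root $e^X-e^\mu$, and resample from $N(X,1)$. With $\Phi$ the standard normal distribution function, $U_1=\Phi\{\log(2-e^{\mu-X})\}$ if $X-\mu>-\log2$, and $U_1=0$ otherwise. Its law is free of $\mu$, so all later iterates are functions of $U_1$. Each of them therefore has an atom of mass at least $\Phi(-\log2)>0.24$.

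## 5. Theoretical properties

### 5.1 Fixed sample size

Let $W=A_0(T\mid Y)$ be the exact conditional p-value. In Theorem 1, unsubscripted probabilities and expectations refer to the joint law in which $\theta\sim\pi$.

**Theorem 1.** *In the model of section 2.1, use the predictive bootstrap, and assume that $\bar I=\int I\,d\pi<\infty$.*

*(a) The errors satisfy*
$$
\sum_{k=1}^\infty\int\kappa_k\,d\pi\le\bar I.\tag{6}
$$

*(b) For every $k\ge1$,*
$$
\int\omega_{k+1}\,d\pi\le\int\omega_k\,d\pi-E(U_{k+1}-U_k)^2,\qquad \int\omega_k\,d\pi\le\frac{\bar I}{2k}.
$$

*(c) For $\pi$-almost every $\theta$, $e_k(\theta)\to0$. If $\Theta$ is a metric space, $\pi$ has full support and $P_\theta$ is continuous in total variation, then convergence holds for every $\theta$, uniformly on compact sets.*

*(d) For all $k\ge1$ and $\alpha$, the tests that reject when $U_k\le\alpha$ and when $W\le\alpha$ disagree with probability at most $(\bar I/2)^{1/2}$. Suppose in addition that $Y$ takes countably many values, and that the only bounded $f$ with $E_\theta f(Y)=0$ for $\pi$-almost every $\theta$ is $f=0$. Then $U_k\to W$ at every value of $(Y,T)$.*

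Part (c) is a frequentist statement, in which the prior serves only to define the algorithm. Part (d) shows that if $\bar I$ is small then no amount of iteration takes the test far from the conditional one.

The order $k^{-1}$ in (b) cannot be improved uniformly over models. Given $k$, put $\lambda=1/(8k)$. Let $Y$ be Bernoulli$(\theta)$ and $T=(Y+V)/2$, and give $\theta=0,\frac12,1$ the prior masses $\lambda/2,\,1-\lambda,\,\lambda/2$. Then $\bar I\le\log2$ and
$$
\widehat H_j(u\mid y)=(1-\lambda)H_j(u\mid\tfrac12)+\lambda H_j(u\mid y).
$$
The variable $N_j=H_j(U_j\mid\frac12)$ is uniform when $\theta=\frac12$, and $|U_{j+1}-N_j|\le\lambda$. Hence $e_{j+1}(\frac12)\le\lambda$, and so $|N_{j+1}-U_{j+1}|\le\lambda$. Since $N_0=T$, we obtain $|U_k-T|\le\frac14$. It follows that $\omega_k(0)$ and $\omega_k(1)$ are at least $1/192$, and $\int\omega_k\,d\pi\ge1/(1536k)$.

For the hypothesis of exchangeability, $W$ is the randomised permutation p-value,
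$$
W=\frac1{n!}\sum_g\big[1\{t(g\mathcal X)<t(\mathcal X)\}+V\,1\{t(g\mathcal X)=t(\mathcal X)\}\big],
$$
where the sum is over all permutations of the data.

**Theorem 2.** *For the iterated Bayesian bootstrap there are constants $C_n,c_n>0$, depending only on $n$, such that*
$$
|U_k-W|\le C_n\exp(-c_nk)
$$
*for every statistic $t$, every dataset, every value of $V$ and every $k\ge1$.*

The level error therefore tends to zero uniformly over all exchangeable distributions. Under every alternative, the power converges to that of the permutation test.

### 5.2 The ordinary bootstrap in irregular problems

**Theorem 3.** *In the model of section 2.1, let $Y$ be $d$-variate normal with unknown mean $\theta\in\mathbb R^d$ and known nonsingular covariance matrix. Use the plug-in bootstrap with $\hat\theta=Y$, and assume that $\sup_\theta I(\theta)\le J<\infty$. For each $\delta>0$ there is a constant $C=C(d,J,\delta)$ such that, for all $k\ge1$:*

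*(a) $\displaystyle\sup_\theta\sum_{j=1}^k\kappa_j(\theta)\le Ck^\delta$;*

*(b) if $d=1$, then $\displaystyle\sup_\theta e_k(\theta)\le Ck^{-1/6+\delta}$.*

**Theorem 4.** *In the model of section 3.1, assume Condition 1 and use the bootstrap of section 3.2. For each $\delta>0$ there is a constant $C=C(d,J,\delta)$ such that, for all $k\ge1$:*

*(a) $\displaystyle\limsup_{n\to\infty}\,\sup_{P\in\mathcal P}\sum_{j=1}^ke_{nj}(P)^2\le Ck^\delta$;*

*(b) if $d=1$, then $\displaystyle\limsup_{n\to\infty}\,\sup_{P\in\mathcal P}e_{nk}(P)\le Ck^{-1/6+\delta}$.*

By (a) and the Cauchy–Schwarz inequality, stopping after a number of iterations chosen uniformly from $1,\dots,k$ gives worst-case asymptotic error $O(k^{-1/2+\delta})$ in every dimension. If $k=k(n)$ diverges sufficiently slowly, the level is therefore asymptotically exact, uniformly over $\mathcal P$. When $d=1$, and in particular in both examples of section 4.2, random stopping is unnecessary.

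In problems of this kind, valid tests can also be constructed by explicit conditioning (Moreira, 2003; Andrews & Mikusheva, 2016). Theorem 4 shows that the bootstrap achieves validity without conditioning, by repeated use of an inconsistent distribution estimator.

## 6. Conclusion and discussion

Bootstrap iteration has usually been justified as a way of removing successive terms from an asymptotic expansion. We have given a justification that needs no expansion. With predictive resampling under the null hypothesis, iteration is a descent algorithm whose total error is bounded by a mutual information. The Bayesian bootstrap leads in the limit to the permutation test. The same mechanism allows Efron's bootstrap to overcome its own inconsistency.

These are results about ideal iterates, and they do not reduce the cost of nested simulation. When $\Theta$ has low dimension, however, the functions $H_k$ can be tabulated one after another rather than by nesting. Two mathematical questions remain. We have not shown that Theorem 3(b) extends to $d\ge2$. Outside the cases in Theorems 1(d) and 2, we have proved convergence of the null distributions of the p-values but not of the p-values themselves. In particular, when $\bar I$ is large, as it may be under (1), we give no general guarantee of power.

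## Supplementary material

### A. Proof of Theorem 1

We use three standard properties of KL (Cover & Thomas, 2006). It is convex in each argument. It does not increase when the same map or Markov kernel is applied to both arguments. Finally, if $H=\int A(\cdot\mid y)P(dy)$ then, for any distribution $F$,
$$
\int\mathrm{KL}\{A(\cdot\mid y),F\}P(dy)=\int\mathrm{KL}\{A(\cdot\mid y),H\}P(dy)+\mathrm{KL}(H,F).\tag{A1}
$$
Also, if $U$ has a continuous distribution $H$ on $[0,1]$, and $Z$ is any uniform variable on the same probability space, then
$$
\int_0^1\{H(u)-u\}^2du=E\{H(U)-U\}^2\le E(Z-U)^2.\tag{A2}
$$
The equality holds because $\int\{H(u)-u\}^2\,d\{H(u)-u\}=0$. The inequality is the optimality of the monotone coupling.

Let $A_k(\cdot\mid y)$ be the distribution of $U_k$ given $Y=y$. It is free of $\theta$, because $U_k$ is a function of $(Y,T)$. If $\widehat H_k(\cdot\mid y)$ is continuous, the map $u\mapsto\widehat H_k(u\mid y)$ carries $A_k(\cdot\mid y)$ to $A_{k+1}(\cdot\mid y)$ and carries $\widehat H_k(\cdot\mid y)$ to $\Lambda$. Hence, for any of our resampling schemes,
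$$
D_{k+1}(y)\equiv\mathrm{KL}\{A_{k+1}(\cdot\mid y),\Lambda\}\le\mathrm{KL}\{A_k(\cdot\mid y),\widehat H_k(\cdot\mid y)\}.\tag{A3}
$$
For fixed $y$, $U_k$ is a nondecreasing function of $T$. So if $A_k(\cdot\mid y)$ is continuous then $A_k(U_k\mid y)=W$, and for $k\ge1$ Pinsker's inequality gives
$$
|U_k-W|\le\sup_{0\le u\le1}|A_k(u\mid y)-u|\le\{D_k(y)/2\}^{1/2}.\tag{A4}
$$

*Part (a).* Put $I_k=E\,\mathrm{KL}\{A_k(\cdot\mid Y),H_k(\cdot\mid\theta)\}$, so that $I_0=\bar I$. Suppose that $I_k<\infty$ and that $H_k(\cdot\mid\theta)$ is continuous for $\pi$-almost every $\theta$, as is true for $k=0$. Then $\widehat H_k(\cdot\mid y)$ is continuous for almost every $y$. By (A3) and convexity,
$$
D_{k+1}(y)\le\int\mathrm{KL}\{A_k(\cdot\mid y),H_k(\cdot\mid\theta)\}\,\pi(d\theta\mid y).
$$
Take expectations, and apply (A1) conditionally on $\theta$ with $F=\Lambda$. This yields
$$
I_{k+1}+\int\kappa_{k+1}\,d\pi=E\,D_{k+1}(Y)\le I_k.\tag{A5}
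$$
In particular $I_{k+1}<\infty$, and $\kappa_{k+1}$ is finite almost everywhere, so the induction continues. Summing (A5) proves (6).

*Part (b).* Let $Z=H_k(U_k\mid\theta)$, which is uniform given $\theta$. By sufficiency, the law of $\theta$ given $(Y,T)$ is $\pi(\cdot\mid Y)$. Thus $U_{k+1}=E(Z\mid Y,T)$, and
$$
E(Z-U_k)^2=E(Z-U_{k+1})^2+E(U_{k+1}-U_k)^2.
$$
Apply (A2) conditionally on $\theta$. The left-hand side equals $\int\omega_k\,d\pi$, and the first term on the right is at least $\int\omega_{k+1}\,d\pi$. This proves the first inequality. Together with (4) and (6), it gives
$$
k\int\omega_k\,d\pi\le\sum_{j\le k}\int\omega_j\,d\pi\le\bar I/2.
$$

*Part (c).* By (4) and (6), $e_k\to0$ on a set of prior probability one. Under the additional assumptions this set is dense. The functions $e_k$ are equicontinuous, since $|e_k(\theta)-e_k(\theta')|$ is at most the total variation distance between $P_\theta$ and $P_{\theta'}$. The claim follows.

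*Part (d).* Since $\bar I<\infty$, $A_0(\cdot\mid Y)$ is almost surely continuous, so $W$ is uniform given $Y$. Given $Y$, the two rejection regions are nested half-lines in $T$. They have conditional probabilities $A_k(\alpha\mid Y)$ and $\alpha$. By (A4) and (A5), the probability of disagreement is
$$
E|A_k(\alpha\mid Y)-\alpha|\le(\bar I/2)^{1/2}.
$$

In the countable case, completeness implies that each $y$ has positive marginal probability, so (A4) holds for all $y$. Fix $u$. Every subsequence of $A_k(u\mid\cdot)-u$ has a further subsequence that converges pointwise, to $f$ say. By (c) and dominated convergence, $E_\theta f(Y)=0$ for $\pi$-almost every $\theta$, whence $f=0$. Thus $A_k(u\mid y)\to u$, uniformly in $u$ by Pólya's theorem, and (A4) completes the proof. ∎

### B. Proof of Theorem 2

*Step 1: reduction to a finite problem.* Fix the data, and let $r\le n$ be the number of distinct values. Only finitely many resamples can occur, so the lexicographic ordering is that of $T=t+\sigma V$ for a small $\sigma>0$.

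Let $y=(y_1,\dots,y_r)$ denote the vector of counts in a dataset or resample, and let $P_\theta(y)$ be the multinomial probability. A resample from counts $y$ has counts $y'$ with probability
$$
Q(y,y')=\int P_\theta(y')\,\mathrm{Dir}(d\theta;y),
$$
where the Dirichlet law is carried by the coordinates at which $y_i>0$. Given its counts, the resample is in uniformly random order. Hence
$$
\widehat H_k(\cdot\mid y)=\sum_{y'}Q(y,y')A_k(\cdot\mid y'),
$$
where $A_0(\cdot\mid y)$ is the permutation distribution of $T$. Since $Q(y,y)>0$, induction using (A3) shows that every $A_k(\cdot\mid y)$ is continuous and that
$$
D_k(y)\le-\log Q(y,y)\qquad(k\ge1).\tag{B1}
$$
By (A4), it suffices to prove that each $D_k(y)$ decays geometrically. Constants in this proof depend only on $n$.

Put $\varphi(x,z)=x\log(x/z)-x+z$ and $\psi(x)=\varphi(x,1)$. For probability densities $f$ and $g$ we have $\mathrm{KL}(f,g)=\int\varphi(f,g)$. The function $\psi(1+x)/x^2$ decreases on $[-1,\infty)$ from the value 1, $\psi$ is convex, and $\psi(2)>1/3$. It follows that, for $x\ge-1$ and $0<c\le1$,
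$$
\begin{gathered}
\psi(1+|x|)\le\psi(1+x)\le3\psi(1+|x|),\qquad \psi(1+c|x|)\ge c^2\psi(1+|x|),\\
\min(|x|,x^2)\le3\psi(1+x).
\end{gathered}\tag{B2}
$$

Fix $F\subseteq\{1,\dots,r\}$ with at least two elements. Let $\mathcal Y$ be the set of count vectors with support $F$, and $\partial\mathcal Y$ the set whose support is strictly contained in $F$. On the simplex over $F$, let $\nu$ be the uniform probability measure and put $\pi(d\theta)=\prod_{i\in F}\theta_i^{-1}\,\nu(d\theta)$. For $y\in\mathcal Y$, the number $m(y)=\int P_\theta(y)\pi(d\theta)$ is finite and positive, and
$$
m(y)\,\mathrm{Dir}(d\theta;y)=P_\theta(y)\,\pi(d\theta).
$$
We claim that, for some $c\in(0,1)$ and all nonnegative vectors $\rho$ indexed by $\mathcal Y\cup\partial\mathcal Y$,
$$
\sum_{\mathcal Y}m(y)\,\varphi\{\rho_y,(Q\rho)_y\}\le(1-c)\sum_{\mathcal Y}m(y)\psi(\rho_y)+C\sum_{\partial\mathcal Y}\psi(\rho_y).\tag{B3}
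$$

*Step 2: proof of (B3) when $\rho=1$ on $\partial\mathcal Y$.* Put $h_\theta=\sum_yP_\theta(y)\rho_y$. Since $\varphi$ is nonnegative and convex in its second argument, the left-hand side of (B3) is at most
$$
\int\sum_{\mathcal Y\cup\partial\mathcal Y}P_\theta(y)\,\varphi(\rho_y,h_\theta)\,\pi(d\theta)
=\sum_{\mathcal Y}m(y)\psi(\rho_y)-\int\psi(h_\theta)\,\pi(d\theta).
$$
Let $x=\max_y|\rho_y-1|$. The polynomials $\theta\mapsto P_\theta(y)$ are linearly independent, so $\int|h_\theta-1|\,d\nu\ge c_1x$ for some $c_1\in(0,1]$. As $\pi\ge\nu$, Jensen's inequality and (B2) give
$$
\int\psi(h_\theta)\,d\pi\ge\psi(1+c_1x)\ge\tfrac13c_1^2\max_y\psi(\rho_y).
$$
This proves (B3) in the present case.

*Step 3: general $\rho$.* Let $\rho^\circ$ equal $\rho$ on $\mathcal Y$ and 1 on $\partial\mathcal Y$. Put
$$
a=\max_{\partial\mathcal Y}|\rho_y-1|,\qquad b=\min\Big(1,\max_{\mathcal Y\cup\partial\mathcal Y}|\rho_y-1|\Big).
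$$
For $y\in\mathcal Y$ write $z=(Q\rho)_y$ and $z^\circ=(Q\rho^\circ)_y$. If $z=0$ then $\rho_y=0$, and this term contributes nothing to (B3). Otherwise convexity gives
$$
\varphi(\rho_y,z)-\varphi(\rho_y,z^\circ)\le|z-z^\circ|\,|1-\rho_y/z|\le Cab.
$$
For the last inequality, $|z-z^\circ|\le a$ always. If $b\le\frac12$ then $z\ge\frac12$ and $|z-\rho_y|\le2b$. If $b>\frac12$ we use $\rho_y/z\le1/Q(y,y)$.

Since $b\le1$, for any $\eta\in(0,1)$ we have $ab\le\eta b^2+\eta^{-1}\min(a,a^2)$. By (B2), this is at most
$$
3\eta\sum_{\mathcal Y}\psi(\rho_y)+6\eta^{-1}\sum_{\partial\mathcal Y}\psi(\rho_y).
$$
Apply Step 2 to $\rho^\circ$ and take $\eta$ sufficiently small. We obtain (B3), with a smaller $c$.

*Step 4: induction on the support.* For $k\ge1$, take $\rho_y$ in (B3) to be the density of $A_k(\cdot\mid y)$ at $u$. Integrate over $u$ and use (A3):
$$
\sum_{\mathcal Y}m(y)D_{k+1}(y)\le(1-c)\sum_{\mathcal Y}m(y)D_k(y)+C\sum_{\partial\mathcal Y}D_k(y).
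$$
If the support of $y$ is a single point then $Q(y,y)=1$, and $D_k(y)=0$ by (B1). Induction on the size of the support, with starting values bounded by (B1), now gives geometric decay for every $y$. ∎

### C. Proof of Theorem 3

*Step 1: an auxiliary prior.* A linear transformation reduces the covariance matrix to the identity, $\mathbf I$. The assumptions and the algorithm are invariant under translation of $Y$, so it suffices to bound the errors at $\theta=0$.

For $0<\epsilon\le\frac13$ put $v=(1-\epsilon^2)/2$ and $\tau=v/\epsilon$. In this proof, expectations refer to the joint law
$$
\zeta\sim N(0,\mathbf I),\qquad\eta=\tau\zeta,\qquad Y\mid\zeta\sim N(\eta,v\mathbf I),\qquad T\mid(Y,\zeta)\sim A_0(\cdot\mid Y).
$$
Let $\eta'=\eta+\epsilon\zeta$. The usual formula for a normal posterior gives $\eta'\mid(Y,T)\sim N\{Y,(1-v)\mathbf I\}$. Define
$$
G_k(\cdot\mid x)=\int A_k(\cdot\mid y)\,N(dy;x,v\mathbf I).
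$$
The plug-in bootstrap distribution then has the representation
$$
H_k(\cdot\mid Y)=E\{G_k(\cdot\mid\eta')\mid Y,T\}.\tag{C1}
$$
This would be a predictive bootstrap if $\eta'$ were equal to $\eta$. To measure the discrepancy, put
$$
\begin{gathered}
I_k=E\,\mathrm{KL}\{A_k(\cdot\mid Y),G_k(\cdot\mid\eta)\},\qquad K_k=E\,\mathrm{KL}\{G_k(\cdot\mid\eta),\Lambda\},\\
R_k=E\,\mathrm{KL}\{G_k(\cdot\mid\eta),G_k(\cdot\mid\eta')\}.
\end{gathered}
$$
The divergence defining $R_k$ is at most that between the two normal laws of $Y$, namely $\epsilon^2\|\zeta\|^2/(2v)$. Hence $R_k\le d$. The density of $N(\eta,v\mathbf I)$ is at most $v^{-d/2}$ times that of $N(\eta,\mathbf I)$. So (A1), with $F=H_0(\cdot\mid\eta)$, gives $I_0\le3^{d/2}J$.

By (A3), (C1), convexity and two applications of (A1),
$$
I_{k+1}+K_{k+1}=E\,D_{k+1}(Y)\le E\,\mathrm{KL}\{A_k(\cdot\mid Y),G_k(\cdot\mid\eta')\}=I_k+R_k.\tag{C2}
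$$
Inductively these quantities are finite. Thus, for $k\ge1$, $A_k(\cdot\mid y)$ has a density for Lebesgue-almost every $y$. This supplies the continuity needed in (A3) at the next step.

*Step 2: absorbing the discrepancy.*

**Lemma 1.** *For each $\gamma\in(0,1)$ and integer $N\ge1$ there is a constant $C=C(d,\gamma,N)$ such that, for all $k\ge1$ and $\epsilon\le\frac13$,*
$$
R_k\le C(\epsilon^{2-2\gamma}K_k+\epsilon^N).
$$

*Proof.* Choose an integer $M\ge N/\gamma$, and put $s=\epsilon^\gamma$. Let $\mathcal E$ be the event $\|\zeta\|^2\le1/\epsilon$. The bound $\epsilon^2\|\zeta\|^2/(2v)$ shows that the complement of $\mathcal E$ contributes $O(\epsilon^N)$ to $R_k$.

Fix $\zeta\neq0$ in $\mathcal E$. Let $g_t$ be the density of $G_k(\cdot\mid\eta+t\zeta)$, and put $f_t=g_t^{1/2}-1$. With $\|\cdot\|_2$ the norm of $L^2[0,1]$, the inequality between Hellinger distance and KL gives $\|f_t\|_2^2\le\mathrm{KL}(g_t,\Lambda)$.

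For all $x\ge0$ we have $\psi(x)\le(x-1)^2\le6(x^{1/2}-1)^2+(x-1)^{2M}$. Hence
$$
\mathrm{KL}(g_0,g_\epsilon)\le6\|f_\epsilon-f_0\|_2^2+\int(g_0/g_\epsilon-1)^{2M}g_\epsilon.
$$
Under $Y\sim N(\eta',v\mathbf I)$, the ratio $g_0/g_\epsilon$ is the conditional expectation, given $U_k$, of the likelihood ratio $\exp(bZ-b^2/2)$. Here $Z$ is standard normal and $b=\epsilon\|\zeta\|/v^{1/2}\le1$. By Jensen's inequality the last integral is at most $Cb^{2M}$, and so
$$
\mathrm{KL}(g_0,g_\epsilon)\le6\|f_\epsilon-f_0\|_2^2+C(\epsilon\|\zeta\|)^{2M}.\tag{C3}
$$

Next we bound the derivatives of $f_t$. Apart from a Gaussian factor, $t\mapsto g_t(u)$ is a Laplace transform. For almost every $u$ it is finite at all integers. It is therefore smooth, and either positive or identically zero. Where it is positive,
$$
(\partial_t^ig_t)(u)/g_t(u)=(\|\zeta\|/v^{1/2})^i\,E_t\{\mathrm{He}_i(Z_t)\mid U_k=u\}.
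$$
Here $E_t$ refers to $Y\sim N(\eta+t\zeta,v\mathbf I)$, $Z_t$ is the standardised component of $Y$ in the direction $\zeta$, and $\mathrm{He}_i$ is the $i$th Hermite polynomial. The derivative $\partial_t^{M+1}f_t$ equals $g_t^{1/2}$ times a linear combination of products of these ratios, each product having total order $M+1$. Hölder's and Jensen's inequalities give, for all $t$,
$$
\|\partial_t^{M+1}f_t\|_2\le C\|\zeta\|^{M+1}.
$$

Let $p_t$ be the Taylor polynomial of $f_t$ of degree $M$ about zero. The integral form of the remainder shows that $\|f_t-p_t\|_2\le C(s\|\zeta\|)^{M+1}$ for $0\le t\le Ms$. Since $\epsilon\le s$, Lagrange interpolation at $0,s,\dots,Ms$ gives
$$
\|p_\epsilon-p_0\|_2\le C(\epsilon/s)\max_{0\le j\le M}\|p_{js}\|_2.
$$
Therefore
$$
\|f_\epsilon-f_0\|_2^2\le C(\epsilon/s)^2\sum_{j=0}^M\|f_{js}\|_2^2+C(s\|\zeta\|)^{2M+2}.\tag{C4}
$$

Finally, $\eta+js\zeta=\tau_j\zeta$, where $\tau_j=\tau+js$ satisfies $1\le\tau_j/\tau\le1+3M\epsilon$. At the point $\tau_j\zeta$, the density of $N(0,\tau_j^2\mathbf I)$ divided by that of $N(0,\tau^2\mathbf I)$ is at most $\exp\{\|\zeta\|^2(\tau_j^2/\tau^2-1)/2\}$. This is bounded on $\mathcal E$, so
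$$
E(\|f_{js}\|_2^2\,1_{\mathcal E})\le CK_k.
$$
Taking expectations over $\mathcal E$ in (C3) and (C4) proves the lemma. ∎

*Step 3: part (a).* Sum (C2) and apply the lemma:
$$
\sum_{j=1}^kK_j\le3^{d/2}J+d+C\epsilon^{2-2\gamma}\sum_{j=1}^kK_j+Ck\epsilon^N.
$$
The sums are finite. Consequently there is an $\epsilon_0=\epsilon_0(d,\gamma,N)\in(0,\frac13]$ such that
$$
\sum_{j=1}^kK_j\le C\qquad\text{whenever }\epsilon\le\epsilon_0k^{-1/N}.\tag{C5}
$$
Now $H_j(\cdot\mid0)$ is the mixture of $G_j(\cdot\mid x)$ over $x\sim N\{0,(1-v)\mathbf I\}$. This mixing law has density at most $\epsilon^{-d}$ with respect to the law of $\eta$. Put
$$
\Omega_j=E\int_0^1\{G_j(u\mid\eta)-u\}^2du.
$$
By convexity,
$$
\kappa_j(0)\le\epsilon^{-d}K_j,\qquad\omega_j(0)\le\epsilon^{-d}\Omega_j.\tag{C6}
$$
Part (a) follows on taking $\gamma=\frac12$, $N\ge d/\delta$ and $\epsilon=\epsilon_0k^{-1/N}$.

*Step 4: part (b).* For $j\ge1$ put $Z=G_j(U_j\mid\eta)$ and $Z'=G_j(U_j\mid\eta')$. Given $\eta$, $Z$ is uniform. By (C1), $U_{j+1}=E(Z'\mid Y,T)$, and by Pinsker's inequality $E(Z-Z')^2\le R_j/2$. Using (A2) conditionally on $\eta$,
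$$
\begin{aligned}
\Omega_{j+1}&\le E(Z-U_{j+1})^2\\
&=E\{Z-E(Z\mid Y,T)\}^2+E\{E(Z-Z'\mid Y,T)\}^2\\
&\le E(Z-U_j)^2+R_j/2=\Omega_j+R_j/2.
\end{aligned}
$$
Also $\Omega_j\le K_j/2$, so (C5) gives $\min_{j\le k}\Omega_j\le C/k$. Hence, by the lemma and (C5),
$$
\Omega_k\le C(k^{-1}+\epsilon^{2-2\gamma}+k\epsilon^N).
$$
Take $N=4$ and $\epsilon=\epsilon_0k^{-1/2}$. When $d=1$, (C6) yields $\omega_k(0)\le Ck^{-1/2+\gamma}$. By (4), $e_k(0)\le Ck^{-1/6+\gamma/3}$. Since $\gamma\in(0,1)$ is arbitrary, this proves (b). ∎

### D. Proof of Theorem 4

Fix $k$. Choose a subsequence of sample sizes, and distributions $P_n\in\mathcal P$, along which the relevant upper limit is attained. Let $\theta_n=n^{1/2}\mu_2(P_n)$. Pass to a further subsequence along which the covariance matrices converge to some $\Sigma$ and Condition 1 applies. Let $\mathcal N$ be the exceptional null set in Condition 1(i).

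Consider the model $\xi\sim N\{(0,\theta),\Sigma\}$ with $\Sigma$ known. The statistic $Y(\xi)$ is sufficient, and is normal with mean $\theta$. Theorem 3 therefore applies to $t_\infty(\xi)$. Write $u_j(\xi)$ for the plug-in iterates, so that
$$
u_0=t_\infty,\qquad u_{j+1}(x)=H_j\{u_j(x)\mid Y(x)\}.
$$
As shown in section C, every $H_j(\cdot\mid\theta)$ is continuous.

For a dataset of size $n$, define
$$
s_n(\mathcal X)=\Big(n^{1/2}\bar X-(0,\theta_n),\;S,\;n^{-1/2}\max_{i,l}\|X_i-X_l\|\Big).
$$
Call a deterministic sequence $\mathcal X_n$ *regular with limit $x$* if $s_n(\mathcal X_n)\to(x,\Sigma,0)$. For such a sequence,
$$
s_n(\mathcal X_n^*)\to(\xi^*,\Sigma,0)\ \text{ in distribution},\qquad\xi^*\sim N[\{0,Y(x)\},\Sigma].\tag{D1}
$$
For the first coordinate, $n^{1/2}\hat\mu_2-\theta_n\to Y(x)$ and Lindeberg's condition holds. For the second, the resample second moments about $(0,\hat\mu_2)$ have mean $S$ and variances at most $n^{-1}\max_{i,l}\|X_i-X_l\|^2\,\mathrm{tr}(S)\to0$. For the third, recentring and resampling cannot increase the diameter.

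We prove by induction on $j$ that
$$
U_{nj}(\mathcal X_n)\to u_j(x)\quad\text{for every regular sequence with limit }x\notin\mathcal N.\tag{D2}
$$
For $j=0$ this is Condition 1(i). Suppose that it holds for $j$.

Let $\mathcal X_n'$ be any random datasets for which $s_n(\mathcal X_n')\to(\xi',\Sigma,0)$ in distribution, with $\xi'$ nonsingular normal. Use Skorokhod's theorem to make this convergence almost sure, and generate each dataset from its conditional law given $s_n$. Almost surely the resulting sequence is regular, with limit outside $\mathcal N$. Therefore
$$
U_{nj}(\mathcal X_n')\to u_j(\xi')\quad\text{in distribution}.\tag{D3}
$$
In view of (D1), the bootstrap distribution function of $U_{nj}(\mathcal X_n^*)$ converges to $H_j\{\cdot\mid Y(x)\}$. The convergence is uniform because the limit is continuous. Evaluating at $U_{nj}(\mathcal X_n)\to u_j(x)$ gives (D2) for $j+1$.

For data drawn from $P_n$, the bound on third moments implies that $s_n(\mathcal X)\to(\xi,\Sigma,0)$ in distribution, with $\xi\sim N(0,\Sigma)$. By (D3) and Pólya's theorem, $e_{nj}(P_n)\to e_j(0)$ for each $j\le k$. Both assertions now follow from (4) and Theorem 3, whose constants do not depend on $\Sigma$ or $t_\infty$. ∎
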